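\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,left=3cm,right=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{de}{Definition}
\newtheorem{pro}{Proposition}
\newtheorem{teo}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{lem}{Lemma}
\newtheorem{exa}{Example}
\newcommand{\gp}{\mathbb{P}}
\newcommand{\gc}{\mathbb{C}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\demo}{\noindent{\it Proof.} }
\newcommand{\findemo}{$\ \ \square$\medskip}

\title{\bf On the Number of Algebraic Leaves of Plane Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In 1878, Darboux \cite{dar} showed that a polynomial differential equation in the plane with enough invariant algebraic curves can be integrated in closed form. A century later, Jouanolou \cite{jou} proved that enough invariant curves even force a rational first integral. Let us call {\it algebraic leaves} the irreducible invariant curves of a foliation on the complex projective plane. The Darboux--Jouanolou theorem says that a foliation $\cf$ of degree $r$ without rational first integral has at most $r(r+1)/2+2$ algebraic leaves. The quadratic term is the dimension of a space of cofactors, whereas in the examples we know the number of algebraic leaves grows only linearly with $r$. This raises the problem of deciding whether a {\it linear} number of them already forces a rational first integral.

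The answer is known to be affirmative for lines \cite{agl}, and when the union of the curves is nodal \cite{c-ln} or contains no dicritical singularity \cite{car}. Extactic curves give a linear bound for leaves of a fixed degree \cite{per,clp,cor}, but its constant grows with that degree, and it does not improve on the quadratic one for degrees comparable with $r$. Other refinements use independent singular points \cite{cls}, multiplicities \cite{clp} or Newton polygons \cite{che}, and remain quadratic in general. As far as we know, no subquadratic bound was available even for smooth leaves.

In this note we solve the problem for leaves with bounded multiplicities and for leaves of bounded genus, with no hypothesis on the singularities of $\cf$ or on the way the leaves meet. Assume that $\cf$ has no rational first integral. Theorem \ref{mult} shows that it has $O(s^3r)$ algebraic leaves whose points have multiplicity at most $s$. In particular, {\it it has $O(r)$ smooth or nodal algebraic leaves}. Theorem \ref{genus} shows that it has at most $133(r+1)(1+\sqrt g)$ algebraic leaves of geometric genus at most $g$. Both bounds have the optimal order in $r$. For arbitrary curves whose degree or geometric genus is at most $E$, Theorem \ref{main} gives the bound
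$$O\left(\sqrt{r(r+E)}\,\log^{9/2}(2E)\right).$$
This is optimal up to the logarithm for $E=O(r)$, and subquadratic for $E\leq r^{3-\varepsilon}$. We do not settle the problem when no condition at all is put on the leaves.

Our approach is related to the characterization of algebraic integrability by Galindo and Monserrat \cite{gal-mon}. They recover a first integral from a linear system on Seidenberg's resolution, whose degree and multiplicities satisfy two Diophantine equations, due to B\'ezout and Poincar\'e. Algebraic leaves satisfy these equations with error terms, even if there is no first integral. In Propositions \ref{num} and \ref{dev} we prove that the errors are small on average when the leaves are many, so that the leaves behave numerically like the members of a pencil. This provides linear systems of low dimension whose extactic curves cannot contain all of them.

\section{Plane foliations and invariant curves}

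Throughout, $\cf$ is a foliation of degree $r\geq 1$ on $\gp^2$, with finitely many singularities and {\it without rational first integral}. It is defined by a homogeneous vector field $\xi$ of degree $r$ on $\gc^3$. An irreducible curve $F=0$ is an algebraic leaf when $\xi(F)=PF$ for a form $P$ of degree $r-1$, its {\it cofactor}. Genus means geometric genus, and $a\lesssim b$ means $a\leq cb$ for an absolute constant $c$.

The following facts can be found in \cite[Ch. 1--3]{bru}. Let $K_\cf$ and $N_\cf$ be the canonical and normal divisors of a foliation on a smooth projective surface, and let $\mu_p$ be its Milnor number at $p$. If $C$ is a smooth invariant curve of genus $g$, then
\begin{equation}\label{index}
K_\cf\cdot C=2g-2+Z(C),\qquad N_\cf\cdot C=C^2+Z(C).
\end{equation}
Here $Z(C)$ is a sum over the singularities $p\in C$ of integers lying between $1$ and $\mu_p$. The Camacho--Sad formula expresses $C^2$ as a sum of indices at those singularities. At a singularity with $\mu_p=1$, the indices of two smooth transversal invariant curves are mutually inverse. A curve $C$ which is not invariant contains at most $K_\cf\cdot C+C^2$ singularities.

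By a {\it model} we mean a surface obtained from $\gp^2$ by a sequence of blowing-ups, each centered at a singularity of the transformed foliation, which we still denote by $\cf$. We write $H$ for the pull-back of a line and $E_q^*$ for the total transform of the exceptional curve of a center $q$. Then
$$K_\cf=(r-1)H-\sum_q w_qE_q^*,\qquad N_\cf=(r+2)H-\sum_q (w_q+1)E_q^*,$$
with integers $w_q\geq 0$. If the exceptional curve of $q$ is {\it dicritical} (not invariant), then $w_q\geq 1$. On $\gp^2$ the Milnor numbers add up to $r^2+r+1$, and blowing up $q$ decreases their sum by $w_q^2+w_q-1$.

By Seidenberg's theorem, every model is dominated by a {\it reduced model}, that is, one with only reduced singularities. At most two invariant branches pass through a reduced singularity $q$. Moreover $w_q=0$, and its blowing-up produces only reduced singularities. Hence the following number does not depend on the chosen model.

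\begin{de}
{\rm We set $V=r^2+r+1-\sum_q w_q(w_q-1)$, where $q$ runs over the centers of a reduced model.}
\end{de}

We shall also use three classical results.
\begin{itemize}
\item[-] The Bogomolov--Sommese theorem \cite[Cor. 6.9]{e-v}: if $D$ is a smooth divisor on a smooth projective surface $X$, then no big line bundle admits a non-zero map to $\Omega^1_X(\log D)$. When $D$ is invariant, a local 1-form defining $\cf$ becomes logarithmic after division by an equation of $D$. So {\it $D-N_\cf$ is not big}.
\item[-] Castelnuovo's bound \cite[Ch. III, \S 2]{acgh}, in this weak form: an irreducible curve of degree $\delta$ which spans $\gp^k$, $k\geq 2$, has genus at most $\delta^2/(2k-2)$.
\item[-] Riemann's inequality \cite[Cor. 3.11.4]{sti}: a curve whose function field is generated by two functions of degrees $a$ and $b$ has genus at most $(a-1)(b-1)$.
\end{itemize}

\section{Bounds on the number of algebraic leaves}

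Let $C_1,\ldots,C_n$ be distinct algebraic leaves, with equations $F_j$, degrees $e_j$ and genera $g_j$. Set $d=\sum e_j$ and $G=\sum g_j$. Note that $e_j+g_j\leq e_j^2$.

Blow up the singular points of the union of these curves, and of its successive strict transforms, until it becomes smooth. The centers are singularities of $\cf$, so we get a model $X$. Let $Q$ be its set of centers. The strict transforms, again denoted by $C_j$, are smooth and pairwise disjoint. We write
$$C_j\sim e_jH-\sum_{q\in Q}c_{qj}E_q^*,\qquad \sigma_j=-C_j^2,\qquad m_q=\sum_j c_{qj}\geq 2,$$
$$D=\sum_j C_j,\qquad S=\sum_j\sigma_j,\qquad Z=\sum_j Z(C_j),\qquad M=\sum_{q\in Q} m_q .$$
Intersection theory and (\ref{index}) give
\begin{equation}\label{dioph}
\sum_q c_{qj}^2=e_j^2+\sigma_j,\qquad \sum_q (w_q+1)c_{qj}=(r+2)e_j+\sigma_j-Z(C_j).
\end{equation}
Without the error terms $\sigma_j$ and $Z(C_j)$, these correspond to equations (a) and (b) of \cite[Th. 1]{gal-mon}. Disjointness and the adjunction formula give, for $j\neq k$,
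\begin{equation}\label{adj}
\sum_q c_{qj}c_{qk}=e_je_k,\qquad \sum_q c_{qj}=3e_j+2g_j-2+\sigma_j,
\end{equation}
and consequently
\begin{equation}\label{sums}
\sum_q m_q^2=d^2+S,\qquad M=S+3d+2G-2n.
\end{equation}

The absence of a first integral is used only through the next lemma. Its first part is the extactic argument of \cite{per}, and its second part is the cofactor argument of Darboux.

\begin{lem}\label{ext}
\begin{itemize}
\item[(a)] If $A$ is a divisor on $X$ with $h^0(A)=m\geq 1$, then
$$\sum_j e_j\,h^0(A-C_j)\leq m\,(A\cdot H+rm).$$
\item[(b)] Let $\varphi=F_1^a/F_2^b$, with $ae_1=be_2>0$. The curves $C_j$, $j\geq 3$, on which $\varphi$ is constant have total degree at most $r-1$.
\end{itemize}
\end{lem}

\demo Identify $H^0(A)$ with a space of forms of degree $A\cdot H$ and choose a basis $f_1,\ldots,f_m$. The determinant $\det(\xi^{k-1}f_i)_{1\leq i,k\leq m}$ is a form of degree $m\,A\cdot H+(r-1)m(m-1)/2$. Up to a non-zero factor, it is the Wronskian of the dehomogenized $f_i$ with respect to a derivation of $\gc(x,y)$ defining $\cf$. The constants of that derivation are $\gc$, so the determinant is not zero. For each $j$, the basis can be chosen with $h^0(A-C_j)$ elements divisible by $F_j$. Since $\xi$ preserves the ideal $(F_j)$, the determinant is divisible by $F_j^{h^0(A-C_j)}$. This proves (a).

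Let $P_1,P_2$ be the cofactors of $F_1,F_2$. Then $\xi(\varphi)=(aP_1-bP_2)\varphi$, so $aP_1-bP_2\neq 0$. If $\varphi$ is constant on $C_j$, $j\geq 3$, that constant is finite and non-zero, and $\xi(\varphi)$ vanishes on $C_j$. Hence $F_j$ divides $aP_1-bP_2$, which proves (b). \findemo

The next lemma shows that $V$ controls the singularities lying on the leaves, however long the resolution is. The argument on trees is a variant of the one in Toma's proof of the separatrix theorem \cite{toma}.

\begin{lem}\label{local}
One has $\;\sum_{q\in Q}w_q\leq V$, $\;\sum_{q\in Q}w_q^2\leq r^2+r+1\;$ and $\;Z\leq 3V$.
\end{lem}

\demo Take a reduced model $X'$ dominating $X$ and fix a singularity $p\in\gp^2$. Consider the centers of $X'$ equal or infinitely near to $p$. Let $k$ be their number, let $W_p$ be the sum of their $w_q$, and let $\delta\leq W_p$ be the number of those giving a dicritical curve. Put $V_p=\mu_p-\sum w_q(w_q-1)$, the sum being over the same centers, so that $V=\sum_pV_p$.

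The $k-\delta$ invariant exceptional curves over $p$ form $t$ disjoint trees. They have $k-\delta-t$ crossing points, which we call corners and which are singularities of $\cf$. Let $\lambda_p$ be the sum of the Milnor numbers on $X'$ over $p$, minus the number of corners. Then $\mu_p=\sum(w_q^2+w_q-1)+\lambda_p+k-\delta-t$, that is,
\begin{equation}\label{vp}
V_p=2W_p-\delta+\lambda_p-t\;\geq\; W_p+\lambda_p-t.
\end{equation}

We claim that $\lambda_p\geq t$. Otherwise, the only singularities on some tree $\bigcup E_i$ are corners with Milnor number one. Let $a_{ij}$ be the Camacho--Sad index of $E_i$ at $E_i\cap E_j$. Since $a_{ij}a_{ji}=1$ and we are on a tree, there are numbers $x_i\in\gc^*$ with $x_j=-a_{ij}x_i$ whenever $E_i$ meets $E_j$, $i\ne j$. The Camacho--Sad formula then gives $\sum_j(E_i\cdot E_j)x_j=0$ for all $i$. This is impossible, because the intersection matrix is negative definite.

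We also claim that $t\leq 1+W_p$. When the dicritical curve of a center $q$ is created, it meets at most two exceptional curves and contains at most $w_q-1$ singularities. Each of these singularities accounts for at most one further neighbor in the final dual graph. So the curve has valence at most $w_q+1$, and deleting it from that graph, which is a tree, increases the number of components by at most $w_q$. The claim follows.

By (\ref{vp}) and the first claim, $V_p\geq W_p$. Moreover $V_p\geq 1$, because $V_p=\mu_p$ when $W_p=0$. By (\ref{vp}) and the second claim, $\lambda_p\leq V_p+1\leq 2V_p$. Summing over all the centers of $X'$, we get $\sum w_q\leq V$ and
$$\sum w_q^2=r^2+r+1-V+\sum w_q\leq r^2+r+1.$$
On $X'$ the curves $C_j$ are disjoint, and they avoid the corners because the singularities are reduced. So their indices $Z(\cdot)$ on $X'$ add up to at most $\sum\lambda_p\leq 2V$. As $D$ is smooth on $X$, the first formula in (\ref{index}) shows that $Z$ exceeds that sum by at most $\sum w_q\leq V$. \findemo

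The first part of the following result plays the role of Hirzebruch's inequality for line arrangements \cite{hir}.

\begin{pro}\label{num}
\begin{itemize}
\item[(a)] If $d>r+2$, then $S\leq 8V+\#Q$.
\item[(b)] If $d\geq 108(r+1)$, then $V\leq 44(r+1)(1+G/d)$.
\end{itemize}
\end{pro}

\demo If $d>r+2$, the divisor $D-N_\cf$ meets $H$ positively. It is not big, so its self-intersection is not positive. Since $D^2=-S$ and $N_\cf\cdot D=Z-S$, this reads
$$S\leq 2Z-N_\cf^2=2Z+\sum_{q\in Q}w_q^2+2\sum_{q\in Q}w_q+\#Q-(r+2)^2 ,$$
and (a) follows from Lemma \ref{local}.

Now assume $d\geq 108\rho$, where $\rho=r+1$. From (a), (\ref{sums}) and $\#Q\leq M/2$ we obtain
$$S\leq M\leq 16V+6d+4G.$$
Set $x_q=\max\{w_q-1,0\}$ for $q\in Q$. By (\ref{index}), $\sum w_qm_q=(r-1)d-2G+2n-Z$, so
$$\sum x_qm_q\geq (r-1)d-2G-3V-M.$$
On the other hand, $\sum x_q^2\leq\sum w_q(w_q-1)\leq \rho^2-V$. Hence, by (\ref{sums}),
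$$\sum x_qm_q\leq \frac{d}{2\rho}\sum x_q^2+\frac{\rho}{2d}\sum m_q^2\leq \rho d-\frac{dV}{2\rho}+\frac M2 .$$
Comparing the two estimates, we find
$$\frac{dV}{2\rho}\leq 2d+2G+3V+\frac32M\leq 27V+11d+8G.$$
Since $27V\leq dV/(4\rho)$, this proves (b). \findemo

\begin{teo}\label{genus}
Let $\cf$ be a plane foliation of degree $r$ without rational first integral. If $n$ distinct algebraic leaves have total degree $d$ and total genus $G$, then
$$n\leq 133\,(r+1)\left(1+\frac Gd\right).$$
In particular, $\cf$ has at most $133(r+1)(1+\sqrt g)$ algebraic leaves of genus at most $g$.
\end{teo}

\demo We may assume $n\geq 108(r+1)$. Suppose that two of the curves, say $C_1$ and $C_2$, contain no singularity on $X$. By the Camacho--Sad formula, $C_1^2=C_2^2=0$. The class of $e_2C_1-e_1C_2$ is then orthogonal to $H$ and has square zero, so it vanishes. Thus the divisor of $F_1^{e_2}/F_2^{e_1}$ on $X$ is exactly $e_2C_1-e_1C_2$, and this function is constant on every other $C_j$. Lemma \ref{ext}(b) gives $n\leq r+1$, a contradiction.

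Therefore $n\leq Z+1\leq 3V+1$, and Proposition \ref{num}(b) yields the inequality. The last assertion holds because $g_j/e_j\leq\sqrt{g_j}$. \findemo

To deal with leaves of large genus, we compare their multiplicities with those of the members of a pencil. In the Euclidean space $\mathbb{R}^Q$ consider $\mathbf c_j=(c_{qj})_q$, $\mathbf m=(m_q)_q$ and
$$\mathbf v_j=\mathbf c_j-\frac{e_j}{d}\,\mathbf m,\qquad Y=\sum_j|\mathbf v_j|^2 .$$
For general members of a pencil, all the vectors $\mathbf v_j$ would be zero.

\begin{pro}\label{dev}
Assume that $n\geq 128$, $d>r+2$ and $e\leq e_j<2e$ for some $e$ and all $j$. Then $\sigma_j\leq 2|\mathbf v_j|^2$ for all $j$, and
$$Y\lesssim V+\frac{d+G}{n}.$$
\end{pro}

\demo Put $p_j=e_j/d\leq 2/n$. By (\ref{dioph}), (\ref{adj}) and (\ref{sums}),
$$|\mathbf v_j|^2=(1-2p_j)\sigma_j+p_j^2S .$$
If $S$ were negative, every $\sigma_j$ would be positive, which is absurd. So $S\geq 0$ and $-2p_j^2S\leq\sigma_j\leq 2|\mathbf v_j|^2$. It follows that
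$$Y\leq S\Big(1+4\sum p_j^3+\sum p_j^2\Big)\leq \frac98\,S.$$

Call $q\in Q$ {\it crowded} if $c_{qj}>0$ for more than $n/16$ indices $j$. If $q$ is not crowded, then $m_q^2\leq \frac{n}{16}\sum_jc_{qj}^2$, and so
$$\sum_j(c_{qj}-p_jm_q)^2\geq\sum_jc_{qj}^2-\frac{4m_q^2}{n}\geq\frac34\sum_jc_{qj}^2\geq\frac32 .$$
Hence at most $2Y/3\leq 3S/4$ points are not crowded. By (\ref{sums}), the number of crowded points is at most $16M/n\leq S/8+48(d+G)/n$. Proposition \ref{num}(a) now gives
$$S\leq 8V+\frac78\,S+48\,\frac{d+G}{n},$$
and the result follows. \findemo

\begin{lem}\label{cast}
Let $C$ be the normalization of an irreducible plane curve of degree $e$ and genus $g$, and let $b\geq 1$. A line bundle $L$ on $C$ of degree at most $be$ satisfies $h^0(L)\leq 6b^2e^2/(e+g)$.
\end{lem}

\demo If $g\leq e$, use $h^0(L)\leq be+1$. Assume $g>e$ and $h^0(L)>0$. The series $|L\otimes\co(1)|$ contains the line sections plus a fixed divisor. So it maps $C$ birationally onto a curve of degree at most $2be$ which spans $\gp^k$, where $k\geq 2$ and $k+1\geq h^0(L)$. Castelnuovo's bound gives $k-1\leq 2b^2e^2/g\leq 4b^2e^2/(e+g)$, and we conclude because $e+g\leq e^2$. \findemo

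We can now treat arbitrarily singular leaves. The proof compares the dimensions of $|A|$ and of the systems $|A-C_j|$, a device familiar from the work of Corvaja and Zannier on integral points \cite{c-z}.

\begin{teo}\label{main}
There is an absolute constant $c$ with the following property. For every $E\geq 1$, a plane foliation of degree $r$ without rational first integral has at most
$$c\,\sqrt{r(r+E)}\;\log^{9/2}(2E)$$
algebraic leaves whose degree or genus is at most $E$.
\end{teo}

\demo By Theorem \ref{genus}, at most $266(r+1)$ leaves have genus at most $E$ and degree larger than $E$. For the remaining ones, $1\leq 1+g_j/e_j\leq e_j\leq E$. We distribute them into $O(\log^2(2E))$ families, defined by
$$e\leq e_j<2e,\qquad \gamma\leq 1+g_j/e_j<2\gamma,$$
where $e,\gamma\leq E$ are powers of $2$. It suffices to prove that each non-empty family $C_1,\ldots,C_n$ satisfies
\begin{equation}\label{goal}
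n\lesssim\sqrt{r(r+e)}\,\log^{5/2}(2e).
\end{equation}
Note that $\gamma<2e$. We may assume $n\geq 108(r+1)$, and we use the model $X$ of this family.

Propositions \ref{num}(b) and \ref{dev} give $Y\lesssim\gamma(r+e)$, and Theorem \ref{genus} gives $n\lesssim\gamma r$. Define $\nu\geq 1$ by $\nu^2=\max\{1,2Y/n\}$. Since $r+e\leq ne$, we have
\begin{equation}\label{nu}
\nu^2\lesssim\frac{\gamma(r+e)}{n}\lesssim e^2 .
\end{equation}
Let $J$ be the set of indices with $|\mathbf v_j|\leq\nu$ and $C_j^2\leq 0$. At least $n/2$ indices satisfy the first condition. By the Hodge index theorem, at most one fails the second. Thus $\#J\geq n/3$.

Fix an integer $T\geq 1$, to be chosen at the end; the implied constants will not depend on it. Put $\beta=\lceil 3T\nu\rceil$. For $0\leq t\leq T$, let $\Sigma_t$ be the set of sums of $t$ degrees $e_j$, $j\in J$, repetitions being allowed. For each $\delta\in\Sigma_t$ choose a sum $B_{t,\delta}$ of $t$ curves $C_j$, $j\in J$, of total degree $\delta$, and define
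$$A_{t,\delta}=B_{t,\delta}+t\beta H,\qquad h_t=\sum_{\delta\in\Sigma_t}h^0(A_{t,\delta}).$$
The divisors $A_{t,\delta}$ are effective, and $h_0=1$.

We first bound these dimensions from above. Set $b=T\beta\leq 4T^2\nu$. Starting from $t\beta H$, add the $t$ summands of $B_{t,\delta}$ one at a time. When $C_j$ is added, $h^0$ grows by at most the number of sections of the restriction of the new divisor to $C_j$. That restriction has degree at most $be_j$, because the curves are disjoint and $C_j^2\leq 0$. By Lemma \ref{cast} and (\ref{nu}),
\begin{equation}\label{upper}
h^0(A_{t,\delta})\leq\binom{b+2}{2}+\frac{12\,Tb^2e}{\gamma}\lesssim\frac{T^5\nu^2e}{\gamma}\lesssim\frac{T^5e(r+e)}{n}\leq T^5e^2 .
\end{equation}
As $\#\Sigma_T\leq 2Te$, we get
\begin{equation}\label{poly}
h_T\lesssim T^6e^3 .
\end{equation}
Also, $A_{t,\delta}\cdot H\leq 2Te+b\lesssim T^2e$ by (\ref{nu}).

Next we bound them from below. Let $1\leq t\leq T$, $\delta'\in\Sigma_{t-1}$, $j\in J$ and $\delta=\delta'+e_j$. The divisor $B_{t,\delta}-B_{t-1,\delta'}-C_j$ is orthogonal to $H$, so its class is $-\sum z_qE_q^*$ for an integer vector $\mathbf z$. This vector is a signed sum of $2t$ vectors $\mathbf c_k$, $k\in J$. Since the degrees cancel, it equals the same signed sum of the vectors $\mathbf v_k$. Hence $|\mathbf z|\leq 2T\nu$ and
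$$\sum_q\frac{z_q(z_q+1)}2\leq|\mathbf z|^2\leq 4T^2\nu^2<\binom{\beta+2}{2}.$$
The class $\beta H-\sum z_qE_q^*$ has $h^2=0$, so it is effective by the Riemann--Roch theorem. It is the class of $A_{t,\delta}-C_j-A_{t-1,\delta'}$, and therefore
$$h^0(A_{t,\delta}-C_j)\geq h^0(A_{t-1,\delta'}).$$

Apply Lemma \ref{ext}(a) to each $A_{t,\delta}$ and add over $\delta\in\Sigma_t$. Using the last inequality on the left and (\ref{upper}) on the right, we obtain
$$\frac{ne}{3}\,h_{t-1}\lesssim h_t\left(T^2e+\frac{T^5e\,r(r+e)}{n}\right).$$
So there is an absolute constant $c_1$ such that, if $n\geq c_1T^{5/2}\sqrt{r(r+e)}$, then $h_t\geq 2h_{t-1}$ for all $t$ and $h_T\geq 2^T$. This contradicts (\ref{poly}) when $T=\lceil c_2\log(2e)\rceil$ and $c_2$ is a large absolute constant. Thus (\ref{goal}) holds. \findemo

\begin{rem}
{\rm The term $E$ under the square root comes only from the count of crowded points. These points lie on at least three leaves, so they are non-reduced singularities. Suppose that $\cf$ has at most $\lambda V$ non-reduced singularities, infinitely near ones included, where $\lambda\geq 1$. Then the proof of Proposition \ref{dev} gives $Y\lesssim\lambda V$, and $r+e$ can be replaced by $\min\{r+e,\lambda r\}$ in the proof above. The bound becomes $O(\sqrt\lambda\; r\log^{9/2}(2E))$. For instance, if all the Milnor numbers on $\gp^2$ equal one, as in \cite{gal-mon}, then $V=r^2+r+1$. If moreover the non-reduced singularities are radial, one can take $\lambda=1$.}
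\end{rem}

When the multiplicities of the leaves are bounded, both the logarithm and the restriction on the degree can be removed.

\begin{teo}\label{mult}
There is an absolute constant $c$ with the following property. For every integer $s\geq 1$, a plane foliation of degree $r$ without rational first integral has at most $c\,s^3r$ algebraic leaves all of whose points have multiplicity at most $s$. In particular, a plane foliation of degree $r$ with more than $c\,r$ smooth algebraic leaves has a rational first integral.
\end{teo}

\demo We begin with a bound of Poincar\'e type. Let $C$ be one of these leaves, of degree $e$, and let $c_q\leq s$ be its multiplicities at the centers of its own model. Then
$$s(C-N_\cf)\sim(s-1)C+\big(e-s(r+2)\big)H+\sum_q\big(s(w_q+1)-c_q\big)E_q^* .$$
This divisor is not big, so $e\leq s(r+2)$.

Now let $C_1,\ldots,C_n$ be such leaves with $e\leq e_j<2e$, where $e$ is a positive integer. We claim that
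\begin{equation}\label{dyadic}
n\lesssim s^2\left(\frac{V+r}{e}+e\right).
\end{equation}
We may assume $n\geq 128$, $n>2e$ and $d>r+2$. Put $\nu^2=2Y/n$. By Proposition \ref{dev}, $\nu^2\lesssim(V+e^2)/n$. The set $J$ of indices with $|\mathbf v_j|^2\leq\nu^2$ has at least $n/2>e$ elements. So two of its curves, say $C_1$ and $C_2$, have the same degree. The divisor of $\varphi=F_1/F_2$ on $X$ is $C_1-C_2+\sum z_qE_q^*$, where $\mathbf z=\mathbf c_1-\mathbf c_2=\mathbf v_1-\mathbf v_2$ is an integer vector. For $j\geq 3$, the degree of $\varphi$ on $C_j$ is thus at most
$$\sum_q|z_q|\,c_{qj}\leq s|\mathbf z|^2\leq 4s\nu^2 .$$

If $\varphi$ is constant on $C_j$ for all $j\in J\setminus\{1,2\}$, then $(n/2-2)e\leq r-1$ by Lemma \ref{ext}(b), and (\ref{dyadic}) holds. Otherwise, take such a $j$ for which it is not constant. Then $4s\nu^2\geq 1$. By the primitive element theorem, the function field of $C_j$ is generated by $\varphi$ and a general linear combination of affine coordinates. Riemann's inequality gives $g_j\leq 4s\nu^2e_j$. On the other hand, (\ref{dioph}), (\ref{adj}) and the inequalities $c_{qj}\leq s$ and $\sigma_j\leq 2\nu^2$ give
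$$2g_j\geq\frac{e_j^2+\sigma_j}{s}-3e_j-\sigma_j\geq\frac{e_j^2}{s}-3e_j-2\nu^2 .$$
Hence $e_j/s\leq 8s\nu^2+3+2\nu^2\leq 22s\nu^2$. So $e\lesssim s^2(V+e^2)/n$, and (\ref{dyadic}) holds again.

Finally, list the leaves in the statement by increasing degree. We may assume that their total degree is at least $108(r+1)$. The shortest initial segment with this property has at most $108(r+1)$ elements. Let $e_0$ be its largest degree. For this segment $1+G/d\leq e_0$, so $V\lesssim re_0$ by Proposition \ref{num}(b). The other leaves have degrees between $e_0$ and $s(r+2)$. Adding (\ref{dyadic}) over the values $e=2^ke_0\leq s(r+2)$, we see that their number is
$$\lesssim s^2\sum_k\left(2^{-k}r+2^ke_0\right)\lesssim s^3r,$$
as desired. \findemo

We end with a classical example, which shows that the order of growth in $r$ in Theorems \ref{genus} and \ref{mult} cannot be lowered.

\begin{exa}
{\rm Take $r+2$ lines $L_i=0$ in general position, and non-zero complex numbers $a_i$ with $\sum a_i=0$ and $a_1/a_2\notin\mathbb{Q}$. The form $\sum a_i\,dL_i/L_i$ defines a foliation of degree $r$. Its eigenvalues at the point $L_1=L_2=0$ have irrational quotient, so it has no rational first integral. The $r+2$ lines are smooth algebraic leaves of genus zero. Thus, among foliations of degree $r$ without rational first integral, the largest possible number of smooth algebraic leaves has exact order $r$. The same holds for nodal leaves and for rational leaves.}
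\end{exa}

\begin{thebibliography}{99}
\footnotesize
\bibitem{acgh} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, {\it Geometry of algebraic curves I}, Springer, 1985.
\bibitem{agl} J. C. Art\'es, B. Gr\"unbaum and J. Llibre, On the number of invariant straight lines for polynomial differential systems, {\it Pacific J. Math.} 184 (1998).
\bibitem{bru} M. Brunella, {\it Birational geometry of foliations}, IMPA Monographs 1, Springer, 2015.
\bibitem{car} M. Carnicer, The Poincar\'e problem in the nondicritical case, {\it Ann. of Math.} 140 (1994).
\bibitem{c-ln} D. Cerveau and A. Lins Neto, Holomorphic foliations in $\mathbb{CP}(2)$ having an invariant algebraic curve, {\it Ann. Inst. Fourier} 41 (1991).
\bibitem{cls} J. Chavarriga, J. Llibre and J. Sotomayor, Algebraic solutions for polynomial systems with emphasis in the quadratic case, {\it Exposition. Math.} 15 (1997).
\bibitem{che} G. Ch\`eze, Darboux theory of integrability in the sparse case, {\it J. Differential Equations} 257 (2014).
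\bibitem{clp} C. Christopher, J. Llibre and J. V. Pereira, Multiplicity of invariant algebraic curves in polynomial vector fields, {\it Pacific J. Math.} 229 (2007).
\bibitem{cor} M. Corr\^ea, Poincar\'e problem for divisors invariant by one-dimensional foliations on smooth algebraic variety, arXiv:0901.0745.
\bibitem{c-z} P. Corvaja and U. Zannier, On integral points on surfaces, {\it Ann. of Math.} 160 (2004).
\bibitem{dar} G. Darboux, M\'emoire sur les \'equations diff\'erentielles alg\'ebriques du premier ordre et du premier degr\'e, {\it Bull. Sci. Math.} (2) 2 (1878).
\bibitem{e-v} H. Esnault and E. Viehweg, {\it Lectures on vanishing theorems}, Birkh\"auser, 1992.
\bibitem{gal-mon} C. Galindo and F. Monserrat, On the characterization of algebraically integrable plane foliations, {\it Trans. Amer. Math. Soc.} 362 (2010), 4557--4568; arXiv:0812.2434.
\bibitem{hir} F. Hirzebruch, Arrangements of lines and algebraic surfaces, in {\it Arithmetic and geometry II}, Birkh\"auser, 1983.
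\bibitem{jou} J.-P. Jouanolou, {\it \'Equations de Pfaff alg\'ebriques}, Lecture Notes in Math. 708, Springer, 1979.
\bibitem{per} J. V. Pereira, Vector fields, invariant varieties and linear systems, {\it Ann. Inst. Fourier} 51 (2001).
\bibitem{sti} H. Stichtenoth, {\it Algebraic function fields and codes}, 2nd ed., Springer, 2009.
\bibitem{toma} M. Toma, A short proof of a theorem of Camacho and Sad, {\it Enseign. Math.} 45 (1999).
\end{thebibliography}

\end{document}
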